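\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[0]{label=(\roman*)}

\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Pic}{\mathsf{Pic}}
\DeclareMathOperator{\Sym}{\mathsf{Sym}}
\DeclareMathOperator{\coker}{\mathsf{coker}}
\DeclareMathOperator{\at}{\mathsf{at}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\FM}{\mathsf{FM}}
\newcommand{\FF}{\mathsf F}
\newcommand{\D}{\mathsf D}
\newcommand{\Ho}{\mathsf H}
\newcommand{\RR}{\mathbf R}
\newcommand{\LL}{\mathbf L}
\newcommand{\reg}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
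\newcommand{\cP}{\mathcal P}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\sym}{\mathfrak S}
\newcommand{\taut}{(-)^{[n]}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Reconstruction from tautological images]{When a sheaf can be reconstructed from its tautological image on a Hilbert scheme of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth quasi-projective complex variety and $n\ge 2$. Krug and Rennemo proved that the Fourier--Mukai transforms $\D(X)\to\D(X^{[n]})$ along the structure sheaf and, for $X$ projective, along the ideal sheaf of the universal family have left-inverses if $\dim X\ge2$. We determine the exact range of this theorem and of its consequences. Each of the two functors has a left-inverse, exact or not, if and only if $\dim X\ge 2$ or $X$ is an elliptic curve. Each of them is faithful and injective on isomorphism classes if and only if $X\not\cong\IP^1$. In particular, every vector bundle on a curve of genus at least two is determined by its tautological bundle, which settles a question of Krug and Rennemo. On $\IP^1$, we find all pairs of sheaves with isomorphic tautological images.
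\end{abstract}
\maketitle

\section{Introduction}

A vector bundle $E$ on a smooth quasi-projective variety $X$ over $\IC$ induces a vector bundle $E^{[n]}$ on the Hilbert scheme $X^{[n]}$ of $n$ points, whose fibre over a subscheme $\xi\subset X$ is $\Ho^0(E|_\xi)$. For curves, these tautological bundles are the secant bundles of Schwarzenberger and Mattuck \cite{Sch,Mat}. In terms of the universal family $\Xi_n\subset X\times X^{[n]}$ and its projections $X\xleftarrow q\Xi_n\xrightarrow p X^{[n]}$, the construction is the restriction to vector bundles of the functor
\[
\taut=p_*\circ q^*\cong\FM_{\reg_{\Xi_n}}\colon \D(X)\to\D(X^{[n]})
\]
between the categories of perfect complexes. If $X$ is projective, the ideal sheaf of the universal family defines a second functor
\[
\FF_n=\FM_{\cI_{\Xi_n}}\colon \D(X)\to\D(X^{[n]})\,.
\]
The reconstruction problem asks for which $X$ the implication
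\begin{equation}\label{eq:Q}
E^{[n]}\cong F^{[n]}\quad\Longrightarrow\quad E\cong F
\end{equation}
holds, and likewise for $\FF_n$. In its stronger form, it asks for left-inverses of the two functors.

The problem goes back to Biswas and Parameswaran \cite{BP} and Biswas and Nagaraj \cite{BN12,BN17}. In dimension at least two, Krug and Rennemo solved it in the stronger form.

\begin{theorem}[{\cite[Thm.\ 1.2 and Sect.\ 4]{KR}}]\label{thm:KR}
Let $X$ be a smooth quasi-projective variety with $\dim X\ge2$, and let $n\ge 2$. There is a Fourier--Mukai transform $\D(X^{[n]})\to\D(X)$ which is left-inverse to $\taut$ and, if $X$ is projective, to $\FF_n[1]$.
\end{theorem}

Less was known for a projective curve of genus $g$. If $g=0$, then \eqref{eq:Q} fails \cite[Sect.\ 2.1]{BN17}. If $g=1$, it holds by \cite[Thm.\ 1.3]{KR}, but the proof, a Krull--Schmidt argument, does not produce a left-inverse. If $g\ge2$, it was proved for semi-stable bundles in \cite{BN12}, and for bundles with $\mu_{\max}-\mu_{\min}<2g-2$ in \cite[Prop.\ 2.1]{BN17}. Whether there are unstable counterexamples is \cite[Question 1.4]{KR}. Since then, reconstruction results have been obtained for Hitchin pairs \cite{BK}, again assuming semi-stability if $g\ge 2$, and in the setting of Quot schemes \cite{BDKP}. The work closest to ours is Krug's study \cite{Kru} of extension groups of tautological bundles. He shows that $E^{[n]}$ is simple if $g\ge1$ and $E\not\cong\reg_X$ is a simple bundle, and that $\Ext^1(E,E)\to\Ext^1(E^{[n]},E^{[n]})$ is injective if $E\not\cong\reg_X$ is stable.

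In this paper, we solve both forms of the problem for both functors on all smooth curves. Together with Theorem \ref{thm:KR}, this gives the following two classifications.

\begin{theorem}[Section \ref{subsect:proofs}]\label{thm:A}
Let $X$ be a smooth quasi-projective variety of positive dimension, and let $n\ge2$. The following are equivalent:
\begin{enumerate}
\item $\taut\colon\D(X)\to\D(X^{[n]})$ is injective on isomorphism classes,
\item $\taut\colon\D(X)\to\D(X^{[n]})$ is faithful,
\item $X\not\cong\IP^1$.
\end{enumerate}
If $X$ is projective, the same holds with $\FF_n$ in place of $\taut$.
\end{theorem}

So the pairs of sheaves asked for in \cite[Question 1.4]{KR} do not exist. One might now expect left-inverses to exist for every $X\not\cong\IP^1$. This is false.

\begin{theorem}[Section \ref{subsect:proofs}]\label{thm:B}
Let $X$ be a smooth quasi-projective variety of positive dimension, and let $n\ge2$. The following are equivalent:
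\begin{enumerate}
\item $\taut\colon\D(X)\to\D(X^{[n]})$ has a left-inverse,
\item $\taut\colon\D(X)\to\D(X^{[n]})$ has a left-inverse which is a Fourier--Mukai transform,
\item $\dim X\ge2$ or $X$ is an elliptic curve.
\end{enumerate}
If $X$ is projective, the same holds with $\FF_n$ in place of $\taut$.
\end{theorem}

The left-inverse in (i) is an arbitrary functor. It need not be exact or additive, nor commute with shifts. For $g\ge2$, Theorem \ref{thm:A} can therefore not be proved by the strategy of \cite{KR}. Instead, we show that functorial reconstruction is still possible for sheaves.

\begin{theorem}[Theorems \ref{thm:coh} and \ref{thm:ideal}]\label{thm:C}
Let $C$ be a smooth projective curve of genus $g\ge1$, and let $n\ge 2$. Then $\taut\colon\Coh(C)\to\Coh(C^{[n]})$ has an additive left-inverse, and the restriction of $\FF_n$ to $\Coh(C)$ is fully faithful.
\end{theorem}

Theorem \ref{thm:C} is proved in Section \ref{sect:sheaves}. If $R\subset\Xi_n$ denotes the ramification divisor of $p$, the left-inverse sends a sheaf $M$ to the cokernel of $q_*p^*M\to q_*(p^*M(R))$, where no functor is derived. In Section \ref{sect:elliptic}, we obtain the left-inverses for an elliptic curve from the Abel--Jacobi map.

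Section \ref{sect:obstruction} shows that no other projective curve admits left-inverses. For each of the two functors, we find a relation between extension classes on $C^{[n]}$ which depends on a line bundle $L$ on $C$. A left-inverse turns it into an equation in $\Ho^1(\omega_C)$. One side of this equation is a non-constant affine function of $\deg L$, while the other side is unchanged when $L$ is replaced by $L\otimes\omega_C$. Hence $\deg\omega_C=0$.

Section \ref{sect:rest} treats affine curves and $\IP^1$. On $\IP^1$, we describe exactly how \eqref{eq:Q} fails; see Proposition \ref{prop:P1}. We also settle the existence of left-inverses for $n=1$, where the answer for $\FF_n$ is different; see Proposition \ref{prop:n1}.

\subsection*{General conventions}
We work over $\IC$. Varieties are irreducible, and an elliptic curve is a smooth projective curve of genus one. The category of perfect complexes on $Y$ is $\D(Y)$, and $\cH^i$ denotes the $i$-th cohomology sheaf. Since we need derived and non-derived push-forwards, we distinguish $\RR f_*$ from $f_*$ unless $f_*$ is exact, and similarly for pull-backs. Projections from a product are written $\pr_Y$, $\pr_i$ or $\pr_{ij}$. A \emph{left-inverse} of a functor $\Phi$ is any functor $G$ with $G\circ\Phi\cong\id$. Outside of Section \ref{subsect:n1}, we assume $n\ge2$. References to \cite{KR} follow the numbering of the arXiv version.

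\section{Symmetric products of curves and left-inverse functors}

\subsection{The universal divisor}\label{subsect:universal}

Let $C$ be a smooth quasi-projective curve with canonical bundle $\omega$. For $m\ge0$, the Hilbert scheme $C^{[m]}=C^m/\sym_m$ is smooth and parametrises effective divisors of degree $m$; see \cite[Ch.\ IV, \S2]{ACGH}. The universal family $\Xi_m\subset C\times C^{[m]}$ is a divisor, empty for $m=0$. For $m\ge1$, the map $(x,D)\mapsto(x,x+D)$ is an isomorphism $C\times C^{[m-1]}\cong\Xi_m$. For $m=n$ we use it as an identification, so that
\[
q\colon C\times C^{[n-1]}\to C\,,\quad (x,D)\mapsto x\,,\qquad p\colon C\times C^{[n-1]}\to C^{[n]}\,,\quad (x,D)\mapsto x+D\,.
\]
As $q$ is flat and $p$ is flat and finite, $\taut=p_*q^*$ is exact on coherent sheaves and preserves vector bundles.

Assume for the rest of this subsection that $C$ is projective. The ideal sheaf sequence of $\Xi_n$ gives an exact triangle, natural in $E\in\D(C)$,
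\begin{equation}\label{eq:triangle}
\FF_n(E)\to \Ho^*(E)\otimes\reg_{C^{[n]}}\to E^{[n]}\to\FF_n(E)[1]\,.
\end{equation}
For $L\in\Pic C$, the line bundle $L^{\boxtimes m}$ with its natural linearisation descends to a line bundle $L_{(m)}$ on $C^{[m]}$. The assignment $L\mapsto L_{(m)}$ is a group homomorphism, and $\reg(\Xi_m)$ restricts to $\reg_C(x)_{(m)}$ on $\{x\}\times C^{[m]}$. Taking invariants in the K\"unneth formula gives
\begin{equation}\label{eq:kunneth}
\Ho^k(C^{[m]},L_{(m)})\cong\Sym^{m-k}\Ho^0(L)\otimes\textstyle\bigwedge^k\Ho^1(L)\qquad\text{for }0\le k\le m\,.
\end{equation}

\begin{lemma}\label{lem:V}
Let $C$ be projective of genus $g\ge1$, and let $m\ge0$. The sheaves $V^k_m:=\RR^k\pr_{C*}\reg(\Xi_m)$ are locally free, and the canonical section of $\reg(\Xi_m)$ induces an isomorphism $\reg_C\cong V^0_m$. More generally, for every $E\in\Coh(C)$, it induces an isomorphism
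\[
E=\pr_{C*}\pr_C^*E\xrightarrow{\ \sim\ }\pr_{C*}\bigl(\pr_C^*E(\Xi_m)\bigr)\,.
\]
\end{lemma}

\begin{proof}
Since $g\ge1$, we have $h^0(\reg_C(x))=1$ and $h^1(\reg_C(x))=g-1$ for all $x\in C$. By \eqref{eq:kunneth}, the cohomology groups of $\reg(\Xi_m)$ on the fibres of $\pr_C$ have constant dimension, and $\Ho^0$ is spanned by the canonical section. Grauert's theorem gives the first two claims. The last one follows by taking $\cH^0$ in the projection formula $\RR\pr_{C*}(\pr_C^*E(\Xi_m))\cong E\otimes^{\LL}\RR\pr_{C*}\reg(\Xi_m)$, because all $V^k_m$ are locally free.
\end{proof}

\subsection{Two formal lemmas}

Let $\Phi\colon\D(X)\to\D(Y)$ be an exact functor with a left-inverse $G$, and fix an isomorphism $\eta\colon G\circ\Phi\to\id$. For $E,F\in\D(X)$, we define the \emph{associated retraction}
\[
r\colon\Hom(\Phi E,\Phi F)\to\Hom(E,F)\,,\quad r(f)=\eta_F\circ G(f)\circ\eta_E^{-1}\,.
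\]
We identify $\Phi(F)[1]$ with $\Phi(F[1])$, so $r$ also maps $\Ext^1(\Phi E,\Phi F)$ to $\Ext^1(E,F)$. We will never assume that $r(f[1])=r(f)[1]$.

\begin{lemma}\label{lem:r}
The retraction $r$ is additive, preserves compositions, and satisfies $r(\Phi(f))=f$ for every morphism $f$ in $\D(X)$.
\end{lemma}

\begin{proof}
Only additivity needs an argument. Let $\pi_1,\pi_2\colon F\oplus F\to F$ be the projections. Given $f_1,f_2\colon\Phi E\to\Phi F$, there is an $f\colon\Phi E\to\Phi(F\oplus F)$ with $\Phi(\pi_i)\circ f=f_i$. Then
\[
r(f_1+f_2)=r\bigl(\Phi(\pi_1+\pi_2)\circ f\bigr)=(\pi_1+\pi_2)\circ r(f)=r(f_1)+r(f_2)\,.\qedhere
\]
\end{proof}

On a smooth curve, $\Ext^2$ vanishes between coherent sheaves. Hence every $E\in\D(C)$ satisfies
\begin{equation}\label{eq:split}
E\cong\textstyle\bigoplus_i\cH^i(E)[-i]\,;
\end{equation}
compare \cite[Cor.\ 3.15]{Huy}.

\begin{lemma}\label{lem:faithful}
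Let $C$ be a smooth curve and $\Phi\colon\D(C)\to\D(Y)$ an exact functor whose restriction to $\Coh(C)$ has a left-inverse $G\colon\D(Y)\to\Coh(C)$. Then $\Phi$ is faithful.
\end{lemma}

\begin{proof}
By \eqref{eq:split}, it suffices to show that $\Phi$ is injective on $\Hom(E,F)$ and $\Ext^1(E,F)$ for sheaves $E,F$. The first case is clear. If $\Phi$ kills the class of an extension $0\to F\to M\to E\to0$, then $\Phi M\to\Phi E$ has a section. Applying $G$, we get a section of $M\to E$, so the class is zero.
\end{proof}

\section{Reconstruction of sheaves on curves of positive genus}\label{sect:sheaves}

Throughout this section, $C$ is a smooth projective curve of genus $g\ge1$.

\subsection{Reconstruction using the ramification divisor}

Let $R:=\Xi_{n-1}\subset C\times C^{[n-1]}=\Xi_n$ be the divisor of pairs $(x,D)$ with $x\in D$. This is the ramification divisor of $p$. Let $s$ be the canonical section of $\reg(R)$. We define an additive functor
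\[
G\colon\Coh(C^{[n]})\to\Coh(C)\,,\quad G(M)=\coker\Bigl(q_*p^*M\xrightarrow{\ s\ }q_*\bigl(p^*M(R)\bigr)\Bigr)\,.
\]

\begin{theorem}\label{thm:coh}
The functor $G$ is left-inverse to $\taut\colon\Coh(C)\to\Coh(C^{[n]})$.
\end{theorem}

The proof needs a description of $p^*E^{[n]}$. The one below is a two-term analogue of the resolutions on the cartesian power used by Scala \cite{Sca} for surfaces and by Krug \cite[Sect.\ 3]{Kru} for curves. Set $Z:=C\times C\times C^{[n-2]}$ and consider the finite morphism
\[
u\colon Z\to\Xi_n\,,\quad (x,y,D')\mapsto(x,y+D')\,.
\]
We have $q\circ u=\pr_1$ and $u^*R=\Delta_Z+R'$, where $\Delta_Z=\{x=y\}$ and $R'=\{x\in D'\}$. The morphism $u$ maps $\Delta_Z$ isomorphically onto $R$. For $E\in\Coh(C)$, restriction to $R$ and to $\Delta_Z$ therefore gives maps $\rho_1\colon q^*E\to q^*E|_R$ and $\rho_2\colon u_*\pr_2^*E\to q^*E|_R$.

\begin{lemma}\label{lem:MV}
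There is an exact sequence, natural in $E\in\Coh(C)$,
\begin{equation}\label{eq:MV}
0\to p^*E^{[n]}\to q^*E\oplus u_*\pr_2^*E\xrightarrow{(\rho_1,-\rho_2)}q^*E|_R\to0\,.
\end{equation}
\end{lemma}

\begin{proof}
The pull-back of the universal divisor along $p$ is the divisor
\[
W=\{(x,D,y)\mid y\in x+D\}\subset\Xi_n\times C\,.
\]
It is the sum of the two distinct smooth prime divisors $\Gamma=\{y=x\}\cong\Xi_n$ and $\{y\in D\}\cong Z$, whose scheme-theoretic intersection is $\Delta_Z$. This gives an exact sequence
\[
0\to\reg_W\to\reg_\Gamma\oplus\reg_Z\to\reg_{\Delta_Z}\to0\,.
\]
As $\Delta_Z$ is flat over the last factor $C$, the sequence stays exact after tensoring with the pull-back of $E$ from that factor. We then push forward along the finite morphism $W\to\Xi_n$. The first term becomes $p^*E^{[n]}$ by base change, and the other two become those of \eqref{eq:MV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coh}]
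Let $E\in\Coh(C)$ and write $A:=q^*E\oplus u_*\pr_2^*E$. Since $R\cong C\times C^{[n-2]}$ over $C$, we have $q_*(q^*E|_R)=E=q_*q^*E$, and $q_*\rho_1$ is the identity. So \eqref{eq:MV} yields a natural exact sequence
\begin{equation}\label{eq:pushMV}
0\to q_*p^*E^{[n]}\to q_*A\to E\to0\,.
\end{equation}
The map $s\colon A\to A(R)$ is injective, because $R$ is flat over $C$ via $q$, and $\Delta_Z$ and $R'$ are flat over $C$ via $\pr_2$. As $s$ annihilates $q^*E|_R$, its image lies in the subsheaf $p^*E^{[n]}(R)\subset A(R)$. We claim that the resulting injection
\begin{equation}\label{eq:claim}
s\colon q_*A\to q_*\bigl(p^*E^{[n]}(R)\bigr)
\end{equation}
is surjective.

A local section of the target is a pair $(e_1,e_2)$ of local sections of $q_*(q^*E(R))$ and of $\pr_{1*}(\pr_2^*E(\Delta_Z+R'))$ with $\rho_1(e_1)=\rho_2(e_2)$. By Lemma \ref{lem:V} for $m=n-1$, the section $e_1$ is $s$ times a section of $q_*q^*E$. In particular $\rho_1(e_1)=0$. Hence $\rho_2(e_2)=0$, which says that $e_2$ is a section of $\pr_{1*}(\pr_2^*E(R'))$. By the K\"unneth formula and Lemma \ref{lem:V} for $m=n-2$, the inclusion
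\[
\pr_{1*}\pr_2^*E=\Ho^0(E)\otimes\reg_C\hookrightarrow\Ho^0(E)\otimes V^0_{n-2}=\pr_{1*}\bigl(\pr_2^*E(R')\bigr)
\]
is an isomorphism. Thus $e_2$ is $s$ times a section of $\pr_{1*}\pr_2^*E$, which proves the claim.

The map whose cokernel is $G(E^{[n]})$ is the first map of \eqref{eq:pushMV} followed by the isomorphism \eqref{eq:claim}. Therefore $G(E^{[n]})\cong E$, naturally in $E$.
\end{proof}

\begin{cor}\label{cor:taut}
The functor $\taut\colon\D(C)\to\D(C^{[n]})$ is faithful and injective on isomorphism classes.
\end{cor}

\begin{proof}
Lemma \ref{lem:faithful}, applied with $G\circ\cH^0$, gives faithfulness. For $E\in\D(C)$, exactness on sheaves gives $\cH^i(E^{[n]})\cong\cH^i(E)^{[n]}$. Hence $E\cong\bigoplus_iG(\cH^i(E^{[n]}))[-i]$ by \eqref{eq:split}.
\end{proof}

\begin{remark}
The relative dualising sheaf of $p$ is $\reg(R)$, so $M\mapsto q_*(p^*M(R))$ is right adjoint to $\taut$ on coherent sheaves. The isomorphism \eqref{eq:claim} thus gives
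\[
\Hom(F^{[n]},E^{[n]})\cong\Hom(F,E)\oplus\bigl(\Hom(F,\reg_C)\otimes\Ho^0(E)\bigr)
\]
for all $E,F\in\Coh(C)$. For vector bundles, these spaces were already studied in \cite{Kru}, and we claim no novelty for the formula in that case.
\end{remark}

\subsection{Reconstruction using the right adjoint of the ideal sheaf functor}

The kernel of $\FF_n$ is the line bundle $\reg(-\Xi_n)$. By \cite[Prop.\ 5.9]{Huy}, its right adjoint is
\[
N:=\omega\otimes\RR\pr_{C*}\bigl(\reg(\Xi_n)\otimes\pr_{C^{[n]}}^*(-)\bigr)[1]\colon\D(C^{[n]})\to\D(C)\,.
\]

\begin{lemma}\label{lem:N}
For $E\in\Coh(C)$, we have $\cH^i(N\FF_nE)=0$ for $i<0$, and $\cH^0(N\FF_nE)\cong E$ naturally in $E$.
\end{lemma}

\begin{proof}
On $C\times C\times C^{[n]}$, with points $(x,y,D)$, consider the divisors $\Xi^x=\{x\in D\}$ and $\Xi^y=\{y\in D\}$. Base change and the projection formula give
\begin{equation}\label{eq:NF}
N\FF_nE\cong\omega\otimes\RR\pr_{1*}P_E[1]\,,\qquad P_E:=\RR\pr_{12*}\bigl(\pr_2^*E(\Xi^x-\Xi^y)\bigr)\in\D(C\times C)\,.
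\end{equation}
Since $\Xi^y$ is flat over the second factor, there is an exact sequence
\[
0\to\pr_2^*E(\Xi^x-\Xi^y)\to\pr_2^*E(\Xi^x)\to\pr_2^*E(\Xi^x)|_{\Xi^y}\to0\,.
\]
Writing $D=y+D'$ identifies $\Xi^y$ with $C\times C\times C^{[n-1]}$, and $\Xi^x$ restricts to the divisor $\{x=y\}+\{x\in D'\}$. Let $\delta\colon C\to C\times C$ be the diagonal embedding, with image $\Delta$. By the K\"unneth formula, the long exact sequence of direct images under $\pr_{12}$ begins with
\[
0\to\cH^0(P_E)\to V_n^0\boxtimes E\xrightarrow{\ \alpha\ }(V^0_{n-1}\boxtimes E)(\Delta)\to\cH^1(P_E)\xrightarrow{\ \beta\ }V^1_n\boxtimes E\,.
\]
Under the trivialisations of $V^0_n$ and $V^0_{n-1}$ from Lemma \ref{lem:V}, the map $\alpha$ is multiplication by the canonical section of $\reg(\Delta)$. As $\Delta$ is flat over the second factor, $\alpha$ is injective, with cokernel $\delta_*(E\otimes\omega^\vee)$.

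We show that $\beta=0$. For $x\ne y$, we have $\Ho^0(\reg_C(x-y))=0$ because $g\ge1$. By \eqref{eq:kunneth}, the cohomology of $\reg_C(x-y)_{(n)}$ is then concentrated in degree $n$. So, away from $\Delta$, the complex $P_{\reg_C}$ is a locally free sheaf, possibly zero, placed in degree $n\ge2$. Since $P_E\cong P_{\reg_C}\otimes^{\LL}\pr_2^*E$, the sheaf $\cH^1(P_E)$ is supported on $\Delta$. On the other hand, $V_n^1$ is locally free, so a local equation of $\Delta$ acts injectively on $V^1_n\boxtimes E$. Hence $\beta=0$.

We conclude that $\cH^i(P_E)=0$ for $i\le0$ and that $\cH^1(P_E)\cong\delta_*(E\otimes\omega^\vee)$, naturally in $E$. The lemma now follows from \eqref{eq:NF}.
\end{proof}

\begin{theorem}\label{thm:ideal}
The restriction of $\FF_n$ to $\Coh(C)$ is fully faithful. The functor $\FF_n\colon\D(C)\to\D(C^{[n]})$ is faithful and injective on isomorphism classes.
\end{theorem}

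\begin{proof}
By Lemma \ref{lem:N}, the functor $\cH^0\circ N$ is left-inverse to the restriction of $\FF_n$ to sheaves. So $\FF_n$ is faithful by Lemma \ref{lem:faithful}. For $E,F\in\Coh(C)$, adjunction and Lemma \ref{lem:N} give
\begin{equation}\label{eq:HomF}
\Hom(\FF_nE,\FF_nF[k])\cong\Hom(E,N\FF_nF[k])\cong\begin{cases}0&\text{for }k<0\,,\\ \Hom(E,F)&\text{for }k=0\,.\end{cases}
\end{equation}
The injective linear map $\Hom(E,F)\to\Hom(\FF_nE,\FF_nF)$ is therefore bijective, as both spaces have the same finite dimension.

Now let $E=\bigoplus_iE_i[i]$ and $F=\bigoplus_iF_i[i]$ with $E_i,F_i\in\Coh(C)$, and let $\varphi\colon\FF_nE\to\FF_nF$ be an isomorphism. By \eqref{eq:HomF}, the components of $\varphi$ and of $\varphi^{-1}$ from the $i$-th to the $j$-th summand vanish for $j<i$. The diagonal components of $\varphi$ and $\varphi^{-1}$ are thus mutually inverse. This gives $\FF_nE_i\cong\FF_nF_i$, hence $E_i\cong F_i$, for all $i$.
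\end{proof}

\section{Reconstruction using the Abel--Jacobi map}\label{sect:elliptic}

Let $C$ be an elliptic curve, $J=\Pic^n(C)$, and $\cP$ a Poincar\'e bundle on $C\times J$. The Abel--Jacobi map $\alpha\colon C^{[n]}\to J$ is the $\IP^{n-1}$-bundle of lines in $\pr_{J*}\cP$, and
\begin{equation}\label{eq:AJ}
\reg(\Xi_n)\cong(\id_C\times\alpha)^*\cP\otimes\pr_{C^{[n]}}^*\reg_\alpha(1)\,;
\end{equation}
see \cite[Ch.\ VII, \S2]{ACGH}. After identifying $J$ with the dual elliptic curve in a suitable way, $\cP^\vee$ differs from the normalised Poincar\'e bundle only by line bundles pulled back from the factors. So $\Phi:=\FM_{\cP^\vee}\colon\D(C)\to\D(J)$ is an equivalence by Mukai's theorem \cite[Thm.\ 2.2]{Muk}.

\begin{theorem}\label{thm:elliptic}
For an elliptic curve $C$, the Fourier--Mukai transform
\[
K:=\Phi^{-1}\circ\RR\alpha_*\bigl(\reg_\alpha(1)\otimes\omega_\alpha\otimes(-)\bigr)[n-1]\colon\D(C^{[n]})\to\D(C)
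\]
is left-inverse to $\FF_n$, and $K[-1]$ is left-inverse to $\taut$.
\end{theorem}

\begin{proof}
By \eqref{eq:AJ} and flat base change, $\FF_n\cong\reg_\alpha(-1)\otimes\alpha^*\Phi(-)$. Since $\RR\alpha_*\omega_\alpha[n-1]\cong\reg_J$, the projection formula gives $K\circ\FF_n\cong\id$.

As in \cite{KR}, we pass from one functor to the other by showing that $K$ annihilates the structure sheaf. The line bundle $\reg_\alpha(1)\otimes\omega_\alpha$ restricts to $\reg_{\IP^{n-1}}(1-n)$ on the fibres of $\alpha$, and this has no cohomology for $n\ge2$. Hence $K(\reg_{C^{[n]}})=0$. So $K$ turns the last map of \eqref{eq:triangle} into a natural isomorphism $K(E^{[n]})\cong K\FF_n(E)[1]\cong E[1]$.
\end{proof}

\section{Obstructions to left-inverses}\label{sect:obstruction}

In this section, $C$ is a smooth projective curve of arbitrary genus $g$.

\subsection{Invariance under twisting by the canonical bundle}

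Let $S$ be a smooth projective variety. A class $w\in\Ho^1(C\times S,\pr_C^*\omega)$ defines, for every $L\in\Pic C$, a morphism
\[
w_L\colon\pr_C^*L\to\pr_C^*(L\otimes\omega)[1]\,.
\]
For line bundles $L,M$ on $C$, we identify $\Ext^1(L,L\otimes M)$ with $\Ho^1(M)$.

\begin{lemma}\label{lem:twist}
Let $\Psi\colon\D(C\times S)\to\D(Y)$ be an exact functor such that $\Phi:=\Psi\circ\pr_C^*$ has a left-inverse, with associated retraction $r$. For all $w$ and $L$ as above,
\[
r\bigl(\Psi(w_L)\bigr)=r\bigl(\Psi(w_{L\otimes\omega})\bigr)\quad\text{in }\Ho^1(\omega)\,.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:r}, both sides are additive in $w$. By the K\"unneth formula, it suffices to treat two cases. If $w=\pr_C^*\xi$ with $\xi\in\Ho^1(\omega)$, both sides equal $\xi$. Let $w=t\boxtimes\beta$ with $t\in\Ho^0(\omega)$ and $\beta\in\Ho^1(\reg_S)$. The class $\beta$ defines a morphism $\beta'\colon\pr_C^*(L\otimes\omega)\to\pr_C^*(L\otimes\omega)[1]$, and we have
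\[
w_L=\beta'\circ\pr_C^*\bigl(L\xrightarrow{t}L\otimes\omega\bigr)\,,\qquad
w_{L\otimes\omega}=\pr_C^*\bigl(L\otimes\omega[1]\xrightarrow{t}L\otimes\omega^2[1]\bigr)\circ\beta'\,.
\]
Set $\gamma:=r(\Psi(\beta'))\in\Ext^1(L\otimes\omega,L\otimes\omega)=\Ho^1(\reg_C)$. By Lemma \ref{lem:r}, both sides of the asserted equation equal $t\cdot\gamma$.
\end{proof}

If $L\in\Pic C$ has local generators $e_a$ with $e_b=\tau_{ab}e_a$, we write $c(L)\in\Ho^1(\omega)$ for the class of the \v Cech cocycle $d\tau_{ab}/\tau_{ab}$. Up to a sign convention, this is the Atiyah class of $L$ \cite{Ati}. It is additive in $L$ and equals $\deg L$ times a fixed generator of $\Ho^1(\omega)$. In particular,
\begin{equation}\label{eq:cg}
c(\omega)=0\quad\Longleftrightarrow\quad g=1\,.
\end{equation}

\subsection{The obstruction for the ideal sheaf functor}

\begin{theorem}\label{thm:obsF}
If $\FF_n\colon\D(C)\to\D(C^{[n]})$ has a left-inverse, then $g=1$.
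\end{theorem}

\begin{proof}
Set $S=C^{[n]}$. A line bundle $\cL$ on $C\times S$ has a relative Atiyah class $\at(\cL)\in\Ho^1(C\times S,\pr_C^*\omega)$, defined like $c$ but with the differential along $C$. It is additive, and $\at(\pr_C^*L)=\pr_C^*c(L)$. Up to sign, it is the extension class of the sequence of relative first-order jets
\[
0\to\cL\otimes\pr_C^*\omega\to\cJ^1(\cL)\to\cL\to0\,.
\]
Sending a section of $\cL$ to its jet is a $\pr_S^{-1}\reg_S$-linear splitting of this sequence. Compute $\RR\pr_{S*}$ by the \v Cech complex for a finite cover by sets $U\times S$ with $U\subset C$ affine. Then this splitting induces a section of $\RR\pr_{S*}\cJ^1(\cL)\to\RR\pr_{S*}\cL$ in $\D(S)$. Consequently,
\begin{equation}\label{eq:atzero}
\RR\pr_{S*}\Bigl(\cL\xrightarrow{\at(\cL)}\cL\otimes\pr_C^*\omega[1]\Bigr)=0\,.
\end{equation}

We have $\FF_n=\Psi\circ\pr_C^*$ for $\Psi:=\RR\pr_{S*}(\reg(-\Xi_n)\otimes(-))$. Let $w:=\at(\reg(-\Xi_n))$. For $\cL=\pr_C^*L(-\Xi_n)$, equation \eqref{eq:atzero} reads $\Psi(w_L)+\FF_n(c(L))=0$. If $r$ is the retraction associated to a left-inverse, we get $r(\Psi(w_L))=-c(L)$ for every $L\in\Pic C$. Lemma \ref{lem:twist} gives $c(L)=c(L\otimes\omega)$, so $g=1$ by \eqref{eq:cg}.
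\end{proof}

\subsection{A relation between extensions of tautological bundles}\label{subsect:relation}

For the tautological functor, we need a substitute for \eqref{eq:atzero}. It involves the endomorphism
\[
\sigma:=\tr-\id\in\End(\reg_C^{[n]})\,,
\]
where $\tr\colon p_*\reg_{\Xi_n}\to\reg_{C^{[n]}}\subset p_*\reg_{\Xi_n}$ is the trace. Since $\tr^2=n\cdot\tr$ and $n\ge2$, the map $\sigma$ is an automorphism, with inverse $\frac1{n-1}\tr-\id$.

Fix a line bundle $L_0$ of degree so small that $L_0\otimes\omega$ and $L_0\otimes\omega^2$ have no non-zero sections. For the rest of the section,
\[
L\in\{L_0,\,L_0\otimes\omega\}\quad\text{and}\quad M:=L\otimes\omega\,,\qquad\text{so that }\Ho^0(M)=0\,.
\]
Any $n$ points of $C$ have a common affine neighbourhood on which $L_0$ and $\omega$ are trivial. As $C^n$ is quasi-compact, we can choose finitely many such open sets $U_a$ so that the $U_a^n$ cover $C^n$. Then
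\[
\{U_a\}\,,\qquad\{U_a\times U_a\}\,,\qquad\{U_a^{[n]}\}\,,\qquad\{U_a\times U_a^{[n-1]}\}=\{p^{-1}U_a^{[n]}\}
\]
are affine open covers of $C$, $C\times C$, $C^{[n]}$ and $\Xi_n$. In each cover, the pairwise intersections are given by the same expression in $U_{ab}:=U_a\cap U_b$. All cocycles below refer to these covers. We represent an extension of vector bundles by the differences of local splittings. The exact functors $\taut$ and $p_*$ carry local splittings to local splittings, so they act on $\Ext^1$ by being applied to cocycles.

Let $U\subset C$ be affine and open, and denote the points of $U^n$ by $(x_1,\dots,x_n)$. A section of $L^{[n]}$ over $U^{[n]}$ is a section $f$ of $\pr_1^*L$ over $U^n$ which is symmetric in $x_2,\dots,x_n$, and likewise for $M$ and $\reg_C$. Let $f_i$ be the pull-back of $f$ under the transposition $(1\ i)$; it is a section of $\pr_i^*L$. For sections of $\reg_C^{[n]}$, we have $\sigma(f)=\sum_{i=2}^nf_i$ in this notation. For $k\in\Gamma(U\times U,M\boxtimes L^\vee)$, we set
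\[
I(k)(f):=\sum_{i=2}^nk(x_1,x_i)\,f_i\,.
\]
This is a section of $\pr_1^*M$, symmetric in $x_2,\dots,x_n$, and it is linear in $f$ over the $\sym_n$-invariant functions. So $I(k)$ is a morphism $L^{[n]}\to M^{[n]}$ over $U^{[n]}$. For sections $t$ of $M$ and $t'$ of $L^\vee$ over $U$, the definition gives
\begin{equation}\label{eq:Ibox}
I(t\boxtimes t')=t^{[n]}\circ\sigma\circ t'^{[n]}\,.
\end{equation}
The construction is compatible with shrinking $U$. Applying it to \v Cech cochains, we get a linear map
\[
I\colon\Ho^1(C\times C,M\boxtimes L^\vee)\to\Ext^1(L^{[n]},M^{[n]})\,.
\]

\begin{prop}\label{prop:relation}
There are classes $w\in\Ho^1(\Xi_n,q^*\omega)$ and $c_0\in\Ho^1(\omega)$, independent of $L$, and classes $\kappa_L\in\Ho^1(C\times C,M\boxtimes L^\vee)$ such that
\[
p_*(w_L)=I(\kappa_L)\qquad\text{and}\qquad\kappa_L|_\Delta=c_0+c(L)\,.
\]
\end{prop}

\begin{proof}
We have $(\omega\boxtimes\reg_C)(\Delta)|_\Delta\cong\reg_C$ via the residue. Since $U_a\times U_a$ is affine, there is a section $k_a$ of $(\omega\boxtimes\reg_C)(\Delta)$ over $U_a\times U_a$ with residue $1$. Near the diagonal, in terms of a local coordinate $z$, this means
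\begin{equation}\label{eq:residue}
k_a(x,y)=\frac{dz(x)}{z(x)-z(y)}+\text{a regular section}\,.
\end{equation}
The differences $k_b-k_a$ are regular on $U_{ab}\times U_{ab}$. Let $c_0$ be the class of the cocycle $(k_b-k_a)|_\Delta$, and let $w$ be the class of the cocycle
\[
w_{ab}:=\sum_{i=2}^n(k_b-k_a)(x_1,x_i)\in\Gamma\bigl(U_{ab}\times U_{ab}^{[n-1]},q^*\omega\bigr)\,.
\]

Choose generators $e_a$ of $L|_{U_a}$, with $e_b=\tau_{ab}e_a$, and set $k^L_a:=k_a\cdot(e_a\boxtimes e_a^\vee)$. This is a section of $(M\boxtimes L^\vee)(\Delta)$, and
\[
k^L_b-k^L_a=\Bigl((k_b-k_a)+k_b\cdot\frac{\tau_{ab}(x)-\tau_{ab}(y)}{\tau_{ab}(y)}\Bigr)\cdot(e_a\boxtimes e_a^\vee)\,.
\]
By \eqref{eq:residue}, this difference is regular and restricts to $(k_b-k_a)|_\Delta+d\tau_{ab}/\tau_{ab}$ on the diagonal. So the class $\kappa_L$ of the cocycle $k^L_b-k^L_a$ satisfies the second equation.

For the first equation, let $f$ be a section of $L^{[n]}$ over $U_a^{[n]}$ and write $f=h\cdot e_a(x_1)$ with $h$ a regular function on $U_a^n$. We set
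\[
A_a(f):=\sum_{i=2}^n\bigl(k^L_a(x_1,x_i)\,f_i-k_a(x_1,x_i)\,f\bigr)=\sum_{i=2}^nk_a(x_1,x_i)\,(h_i-h)\cdot e_a(x_1)\,.
\]
This has the shape of the divided-difference part of a Dunkl operator \cite{Dun}. The only pole of $k_a(x_1,x_i)$ is a simple pole along $\{x_1=x_i\}$, where $h_i-h$ vanishes. Hence $A_a(f)$ is a regular section of $\pr_1^*M$. It is symmetric in $x_2,\dots,x_n$ and linear in $f$ over the $\sym_n$-invariant functions. Thus $A_a$ is a morphism $L^{[n]}\to M^{[n]}$ over $U_a^{[n]}$. Over $U_{ab}^{[n]}$, the first expression for $A_a$ gives
\[
A_b(f)-A_a(f)=I(k^L_b-k^L_a)(f)-w_{ab}\cdot f\,.
\]
So the cocycle representing $I(\kappa_L)-p_*(w_L)$ is a coboundary.
\end{proof}

\subsection{The obstruction for the tautological functor}

\begin{theorem}\label{thm:obsT}
If $\taut\colon\D(C)\to\D(C^{[n]})$ has a left-inverse, then $g=1$.
\end{theorem}

\begin{proof}
Let $r$ be the associated retraction and $\lambda:=r(\sigma)\in\End(\reg_C)=\IC$. Since $\sigma$ is invertible and $r$ preserves compositions and identities, $\lambda\neq0$.

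We keep the notation of Section \ref{subsect:relation}. As $\Ho^0(M)=0$, the K\"unneth formula shows that every class in $\Ho^1(M\boxtimes L^\vee)$ is a sum of classes $t\boxtimes t'$ with $t\colon\reg_C\to M[1]$ and $t'\colon L\to\reg_C$. Applying \eqref{eq:Ibox} to a cocycle representing $t$, we get $I(t\boxtimes t')=t^{[n]}\circ\sigma\circ t'^{[n]}$ in $\Ext^1(L^{[n]},M^{[n]})$. By Lemma \ref{lem:r},
\[
r\bigl(I(t\boxtimes t')\bigr)=\lambda\cdot(t\circ t')=\lambda\cdot(t\boxtimes t')|_\Delta\,.
\]
By additivity, $r(I(\kappa))=\lambda\cdot\kappa|_\Delta$ for all $\kappa\in\Ho^1(M\boxtimes L^\vee)$. Proposition \ref{prop:relation} now gives
\[
r\bigl(p_*(w_L)\bigr)=\lambda\cdot\bigl(c_0+c(L)\bigr)\qquad\text{for }L=L_0\text{ and }L=L_0\otimes\omega\,.
\]
By Lemma \ref{lem:twist} with $S=C^{[n-1]}$ and $\Psi=p_*$, the left side is the same for both choices of $L$. Therefore $\lambda\cdot c(\omega)=0$, and $g=1$ by \eqref{eq:cg}.
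\end{proof}

\section{The remaining cases}\label{sect:rest}

Let $C$ be a smooth curve and $D$ an effective divisor of degree $n-1$. The morphism $j_D\colon C\to C^{[n]}$, $x\mapsto x+D$, classifies the family $\Delta+(C\times D)\subset C\times C$ over the first factor. By base change, $\LL j_D^*\circ\taut$ is the Fourier--Mukai transform along the middle term of
\begin{equation}\label{eq:jDkernel}
0\to\delta_*\reg_C(-D)\to\reg_{\Delta+(C\times D)}\to\reg_{C\times D}\to0\,,
\end{equation}
where $\delta$ is the diagonal embedding. In particular, if $E\in\Coh(C)$ has rank $e$ and is locally free near $D$, there is an exact sequence
\begin{equation}\label{eq:jD}
0\to E(-D)\to j_D^*E^{[n]}\to\reg_C^{\oplus(n-1)e}\to0\,.
\end{equation}

\subsection{Affine curves}

\begin{prop}\label{prop:affine}
Let $C$ be a smooth affine curve. Then $\taut\colon\D(C)\to\D(C^{[n]})$ is faithful and injective on isomorphism classes, but has no left-inverse.
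\end{prop}

\begin{proof}
Let $E,F\in\Coh(C)$, and let $\varphi\in\Ext^k(E,F)$ satisfy $\varphi^{[n]}=0$. Over $(C\setminus D)\times C$, the outer terms of \eqref{eq:jDkernel} have disjoint supports, so the sequence splits there. Hence $\varphi$ restricts to zero on $C\setminus D$, for every $D$. These open sets cover $C$, and $\Ext^k(E,F)=\Gamma(C,\mathcal Ext^k(E,F))$ because $C$ is affine. So $\varphi=0$. By \eqref{eq:split}, the functor is faithful.

By \eqref{eq:split} and exactness, it is enough to prove \eqref{eq:Q} for sheaves. If $E^{[n]}\cong F^{[n]}$, then $E$ and $F$ have the same rank $e$. Choose $D$ such that both are locally free near $D$. Since $C$ is affine, \eqref{eq:jD} splits, and we get
\[
E(-D)\oplus\reg_C^{\oplus(n-1)e}\cong F(-D)\oplus\reg_C^{\oplus(n-1)e}\,.
\]
A finitely generated module over a Dedekind domain is determined by its torsion submodule together with the rank and the determinant of its torsion-free quotient. Hence $E\cong F$.

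By Lemma \ref{lem:r}, a left-inverse would give a unital ring homomorphism from $\End(\reg_C^{[n]})$ to the non-zero commutative ring $\Gamma(C,\reg_C)$. Its kernel would contain the two-sided ideal generated by all commutators. Locally on the affine variety $C^{[n]}$, the ring $\End(\reg_C^{[n]})$ is an algebra of $n\times n$ matrices, in which the matrix unit $e_{12}=[e_{11},e_{12}]$ generates the unit ideal. So the commutators generate the unit ideal of $\End(\reg_C^{[n]})$, a contradiction.
\end{proof}

\subsection{The projective line}

The following extends the example for $n=2$ in \cite[Sect.\ 2.1]{BN17}.

\begin{prop}\label{prop:P1}
For $C=\IP^1$, the functors $\taut$ and $\FF_n$ on $\D(C)$ are neither faithful nor injective on isomorphism classes. Two sheaves $E,F\in\Coh(\IP^1)$ satisfy $E^{[n]}\cong F^{[n]}$ if and only if
\begin{enumerate}
\item they have isomorphic torsion subsheaves, the same rank and the same degree, and
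\item for every $k\notin[-1,n-1]$, they contain $\reg(k)$ as a direct summand with the same multiplicity.
\end{enumerate}
\end{prop}

\begin{proof}
We have $C^{[n]}=\IP^n$ and $\reg(\Xi_n)\cong\reg(n)\boxtimes\reg(1)$. Thus $\FF_n(E)\cong\Ho^*(E(-n))\otimes\reg(-1)$, and $\FF_n$ annihilates $\reg(n-1)$. Line bundles on $\IP^n$ have no $\Ho^1$, so \eqref{eq:triangle} gives
\begin{equation}\label{eq:window}
\reg(k)^{[n]}\cong\reg^{\oplus(k+1)}\oplus\reg(-1)^{\oplus(n-k-1)}\qquad\text{for }-1\le k\le n-1\,.
\end{equation}
In particular, $\taut$ kills the non-zero space $\Ext^1(\reg(1),\reg(-1))$, and $(\reg(-1)\oplus\reg(1))^{[n]}\cong(\reg^{\oplus2})^{[n]}$. By \eqref{eq:window}, the image of a sum of line bundles with degrees in $[-1,n-1]$ depends only on its rank and degree. So (i) and (ii) imply $E^{[n]}\cong F^{[n]}$.

Conversely, let $E^{[n]}\cong F^{[n]}$. The functor preserves torsion sheaves and vector bundles, so we may treat the torsion parts and the locally free parts separately. For torsion sheaves, \eqref{eq:jD} with $D$ disjoint from both supports gives $E\cong F$. Let $E$ be a vector bundle. On $\Xi_n=\IP^1\times\IP^{n-1}$ we have $p^*\reg(1)\cong\reg(1)\boxtimes\reg(1)$, hence
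\[
\Ho^*\bigl(\IP^n,E^{[n]}(m)\bigr)\cong\Ho^*\bigl(\IP^1,E(m)\bigr)\otimes\Ho^*\bigl(\IP^{n-1},\reg(m)\bigr)\,.
\]
For $m\ge0$ and for $m\le-n$, the last factor is non-zero and concentrated in one degree. So $E^{[n]}$ determines $h^0(E(m))$ for these $m$. The values for $m\gg0$ give the rank and degree of $E$. The multiplicity of $\reg(k)$ in $E$ is
\[
h^0(E(-k))-2h^0(E(-k-1))+h^0(E(-k-2))\,,
\]
which is therefore determined for $k\le-2$ and for $k\ge n$.
\end{proof}

\subsection{Proof of the two classifications}\label{subsect:proofs}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For $\dim X\ge2$, both functors are faithful and injective on isomorphism classes by Theorem \ref{thm:KR}. A smooth curve is affine or projective. Affine curves are covered by Proposition \ref{prop:affine}, and projective curves of positive genus by Corollary \ref{cor:taut} and Theorem \ref{thm:ideal}. For $\IP^1$, both properties fail for both functors by Proposition \ref{prop:P1}.
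\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Theorems \ref{thm:KR} and \ref{thm:elliptic} show that (iii) implies (ii), which trivially implies (i). That (i) implies (iii) is Proposition \ref{prop:affine} for affine curves, and Theorems \ref{thm:obsT} and \ref{thm:obsF} for projective curves.
\end{proof}

\subsection{The case of one point}\label{subsect:n1}

For $n=1$, the tautological functor is the identity. For $\FF_n$, the assumption $n\ge2$ cannot be dropped from Theorems \ref{thm:KR} and \ref{thm:B}.

\begin{prop}\label{prop:n1}
Let $X$ be a smooth projective variety of dimension $d\ge1$. Then $\FF_1$ has a left-inverse if and only if $\omega_X\cong\reg_X$ and $\Ho^i(\reg_X)=0$ for $0<i<d$.
\end{prop}

\begin{proof}
The condition says that $\reg_X$ is spherical. If it holds, $\FF_1[1]$ is the associated spherical twist, which is an equivalence \cite{ST}.

Conversely, let $\FF_1$ have a left-inverse, with retraction $r$. The triangle \eqref{eq:triangle} exists on $X$ as well; denote its first map by $\varepsilon_E\colon\FF_1(E)\to\Ho^*(E)\otimes\reg_X$. For $E=\reg_X$, the triangle splits. So $\varepsilon_{\reg_X}$ is a split monomorphism and $\FF_1(\reg_X)\cong\bigoplus_{i>0}\Ho^i(\reg_X)\otimes\reg_X[-i]$.

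Let $\varphi\colon\omega_X^\vee[-d]\to\reg_X$ be given by a generator of $\Ho^d(\omega_X)$. The only possibly non-zero component of $\Ho^*(\varphi)$ is $\Ho^0(\omega_X^\vee)\to\Ho^d(\reg_X)$. Under Serre duality it corresponds to the product $\Ho^0(\omega_X^\vee)\otimes\Ho^0(\omega_X)\to\IC$, which vanishes if $\omega_X\not\cong\reg_X$. In that case, naturality gives $\varepsilon_{\reg_X}\circ\FF_1(\varphi)=0$, so $\FF_1(\varphi)=0$. This contradicts faithfulness. Hence $\omega_X\cong\reg_X$.

Write $\FF_1(\reg_X)=\bigoplus_{\nu=1}^\ell\reg_X[m_\nu]$, with corresponding idempotents $e_\nu$. It remains to show that $\ell=1$. The $r(e_\nu)\in\IC$ are orthogonal idempotents with sum $1$, so we may assume that $r(e_1)=1$ and $r(e_\nu)=0$ for $\nu\geq2$. Suppose that $\ell\ge2$, and set $j=m_1-m_2$. There are morphisms $f\colon\FF_1(\reg_X)\to\FF_1(\reg_X[j])$ and $f'\colon\FF_1(\reg_X[j])\to\FF_1(\reg_X)$ with $f'\circ f=e_1$ and $f\circ f'=e_2[j]$. The equation $r(f')\circ r(f)=\id$ makes $\reg_X$ a direct summand of $\reg_X[j]$, so $j=0$. Then $r(f)$ and $r(f')$ are scalars, and $r(e_2)=r(e_1)=1$, a contradiction.
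\end{proof}

\end{document}
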